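# The Robust Sequence Capacity of McCulloch-Pitts Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

The McCulloch-Pitts network (MPN) of Liu, Chotibut, Hillar and Lin is a continuous-time spiking model with a local learning rule. In simulations it stores a few cycles of binary patterns as attractors. We determine, to first order in the exponent, how many robust cycles an MPN can store and how long they can be. Let each of its $d$ units be flipped with probability $p<1/2$. Then $2^{\alpha d}$ cycles of period $2^{\beta d}$ can be recalled to within $2^{\gamma d}\,\mathrm{poly}(d)$ positions whenever $\alpha+\beta-\gamma<1-h(p*h^{-1}(\gamma))$, where $h$ is binary entropy and $*$ is binary convolution. No dynamics on $d$ bits can do this when the inequality is reversed. Our networks have no spurious attractors, recall in polynomial time under every update schedule, and can be learned by the local rule from polynomially many transitions. The best earlier construction we know for pairwise networks gives $\exp(\Omega(d/\log^2 d))$ robust cycles of period $\exp(\Omega(\sqrt d/\log d))$, and only for synchronous updates.

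## 1 Introduction

Neural circuits produce long, reproducible sequences of activity with unreliable components. The symmetric network of Hopfield (1982) explains how a noisy cue is completed to a static pattern, but long cycles require asymmetric weights. Liu et al. (2020) introduced the MPN for this purpose, together with a local learning rule that they related to spike-timing-dependent plasticity. They trained small networks to hold one or two cycles as attractors and asked whether the model has a large capacity for long sequences.

Partial answers exist for synchronous threshold networks. Muscinelli, Gerstner and Brea (2017) built a single orbit through all $2^d$ states, which leaves no room for error correction. Kumar et al. (2026) obtained superpolynomially many robust cycles of superpolynomial period. Their count and period are both subexponential, and they list the asynchronous case as open. The MPN, which flips one unit at a time, is asynchronous.

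We give the exact exponential trade-off between the number of cycles, their period, the precision with which position on a cycle is recalled, and the noise level. When position is recalled to polynomial precision, the stored states attain the Shannon capacity of the noise channel. The construction works under every update schedule, and no unit is exempt from noise. At low positive temperature the memories last exponentially long, and the local rule can learn the deterministic dynamics.

The cycles are structured. Almost all units hold a counter protected by an error-correcting code. The remaining units form a controller that repairs and advances the counter, and that recovers from any corruption of its own state. Proofs are in the Supplementary Material (SM).

## 2 McCulloch-Pitts Networks

### Dynamics

An MPN has states $x\in\{0,1\}^d$ and parameters $\theta=(w_{ji},b_i)$, with self-loops allowed. Put
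$$z_i=\sum_j w_{ji}x_j+b_i,\qquad \sigma_i=1-2x_i .$$
At temperature $\tau>0$, unit $i$ flips at rate $\lambda_i=\exp(\sigma_iz_i/\tau)$. At $\tau=0$, a unit maximizing $\sigma_iz_i$ flips.

Call unit $i$ *unstable* if $\sigma_iz_i>0$, and *stable* otherwise. Call the network *proper* if every $z_i$ is always an odd integer and every state has an unstable unit.

A *run* of a proper network is a sequence of states in which each step flips a nonempty set of unstable units. Zero-temperature MPN trajectories are runs. So are synchronous Hopfield trajectories, and asynchronous ones with idle steps omitted. We count time in steps.

A cycle is *forced* if each of its states has exactly one unstable unit, whose flip gives the next state. A run that enters a forced cycle follows it forever.

### Training

Define $\phi_j(x)$ by $\sigma_jz_j=\langle\theta,\phi_j(x)\rangle$. Suppose the data hold state $x$ for time $t_{\rm hold}$ and then flip unit $i$. At $\tau=1$ and learning rate $\eta$, the transition and holding updates of Liu et al. add up to
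$$\theta\leftarrow\theta+\eta\Big(\phi_i(x)-t_{\rm hold}\sum_j\lambda_j\phi_j(x)\Big).\tag{1}$$
Each synapse uses only its presynaptic state and the state, rate and flips of its postsynaptic unit.

## 3 Robust Spatiotemporal Memory

### Capacity

Let $h$ be the binary entropy in bits, with inverse $h^{-1}:[0,1]\to[0,1/2]$. Write $p*q=p(1-q)+q(1-p)$ and
$$C_p(\gamma)=1-h\big(p*h^{-1}(\gamma)\big).$$

**Theorem 3.1.** *Fix $0<p<1/2$, $\alpha\ge0$ and $0\le\gamma\le\beta\le 1$ with*
$$\alpha+\beta-\gamma<C_p(\gamma).$$
*There are $C,c,\rho>0$ such that, for all large $d$, there are a proper MPN with $d$ units and integer parameters of size $O(\log d)$, and a time $T\le d^C$, with the following properties.*

1. *The network has $2^{\lceil\alpha d\rceil}$ disjoint forced cycles, each of period at least $2^{\beta d}$. Every run from every state is on one of them after $T$ steps.*
2. *Take any state $x$ on a cycle. Flip each unit independently with probability $p$, and then let an adversary flip up to $\rho d$ units. With probability at least $1-2^{-cd}$, every run from the resulting state is, after $T$ steps, on the cycle of $x$ and at most $2^{\gamma d}d^C$ positions from $x$. Without the random flips, this holds with certainty.*

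*Proof.* See SM A–C. ∎

The exponents are optimal, even among dynamics that are not neural networks.

**Theorem 3.2.** *Take $M$ disjoint cycles in $\{0,1\}^d$, each of period at least $L$. Suppose some procedure, given any of their states with each bit flipped independently with probability $p$, returns with probability at least $1-\varepsilon$ a state of the same cycle at most $\Delta\ge1$ positions away. Put $W=\min(\Delta,L)$. Then*
$$(1-\varepsilon)\log_2\frac{ML}{6W}\le d\,C_p\Big(\frac{\log_2W}{d}\Big)+1 .$$
*In particular, recall as in Theorem 3.1 requires $\alpha+\beta-\gamma\le C_p(\gamma)$.*

*Proof.* See SM D. ∎

The two extreme precisions give the following boundaries.

- **Polynomial precision ($\gamma=0$).** The boundary is $\alpha+\beta=1-h(p)$, the Shannon capacity.
- **Return to the correct cycle ($\gamma=\beta$).** This is the notion of robustness used by Liu et al. and Kumar et al. The boundary is $\alpha=1-h(p*h^{-1}(\beta))$.

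For example, at $p=0.11$ a network can hold $2^{0.24d}$ cycles of period $2^{0.24d}$ with polynomial precision. If only the cycle must be recovered, it can hold $2^{0.28d}$ cycles of period $2^{0.5d}$.

### Intrinsic Noise

At positive temperature stable units also flip, and this can switch the network between memories. For our networks, switching takes exponentially long.

**Theorem 3.3.** *For the network of Theorem 3.1 there is $c'>0$ with the following property. If $0<\tau\le c'/\log^2d$ and the network starts on a cycle, then for every $N\le4^d$ it is on that cycle after $N$ transitions with probability at least $1-1/d$.*

*Proof.* See SM E. ∎

### Learning with the Local Rule

**Theorem 3.4.** *Let $\theta^*$ be a proper MPN and $0<\eta\le1$. There is a list of at most $d^3\|\theta^*\|_2^2/\eta$ timed one-bit transitions such that one pass of rule (1), from $\theta=0$, gives a network whose zero-temperature trajectories are all runs of $\theta^*$.*

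*Proof.* See SM F. ∎

Thus $O(d^5\log^2d/\eta)$ transitions suffice to teach all the cycles of Theorem 3.1, with both recall guarantees at zero temperature. The list and its holding times are designed from the learner's errors. We do not claim that it can be found efficiently.

### Extreme Noise and Synchronous Networks

Kumar et al. allow $p\to1/2$, and their model has neither self-loops nor biases. The construction extends in both directions.

**Corollary 3.5.**

1. *If $p=1/2-\xi$ with $d^{-1/5}\le\xi<1/2$, some proper MPN has $2^{\Omega(\xi^2d)}$ forced cycles of period $2^{\Omega(\xi^2d)}$, recalled to polynomial precision with probability $1-o(1)$.*
2. *The cycles of Theorem 3.1 and of part 1 can be realized, with doubled periods, by a synchronous network of $2d+o(d)$ neurons with states $\pm1$, no self-loops and no biases. Recall from independent flips succeeds with probability $1-o(1)$.*

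*Proof.* See SM G. ∎

## 4 Related Work

The closest result is that of Kumar et al. (2026). Their synchronous networks have $\exp(\Omega(d/\log^2d))$ cycles of period $\exp(\Omega(\sqrt d/\log d))$ and tolerate $p=1/2-\Theta(1/\sqrt{\log d})$. In their model, Corollary 3.5 makes both quantities $\exp(\Omega(d/\log d))$ at that noise level, and $\exp(\Omega(d))$ for fixed $p$. Their networks are much simpler than ours, recover faster and survive sparsification. Chaudhry et al. (2023) obtain long sequences using higher-order interactions. For static patterns, robust storage of superpolynomially many states was shown by Hillar and Tran (2018), and of exponentially many by Chaudhuri and Fiete (2017).

Our counter is a robust Gray code in the sense of Lolck and Pagh (2023). Updating duplicate copies in turn, so that one stays readable, is their idea, refined by Fathollahi and Wootters (2024). Guruswami and Wang (2024) and Con et al. (2024) reached Shannon capacity, the former by duplicating only a small part of the word and the latter by concatenation (Forney 1966). We borrow both ideas. In those works the decoder is external to the code. Here the decoder is counted among the $d$ units and suffers the same noise.

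The function $C_p$ comes from superposition coding (Cover 1972), and our converse uses the entropy inequality of Wyner and Ziv (1973). Computation by asynchronous threshold networks was studied by Orponen (1997). Recovery from arbitrary states is self-stabilization (Dijkstra 1974; Abello and Dolev 1997). Our selection of a unit by coinciding inputs follows magnetic-core memory. What Lemma A adds is a self-stabilizing simulation that uses only $1+\epsilon$ units per stored bit and damages very few bits while recovering. Theorem 3.4 adapts the perceptron argument of Novikoff (1962).

## 5 Conclusion

MPNs attain the information-theoretic limit for robust sequence memory, under every update schedule. The networks are engineered, and the polynomials in our bounds are large, so this is a statement about the model's capacity rather than about biological circuits. The capacity for *random* sequences, also raised by Liu et al., is not determined here. It would be interesting to know whether linear-time recall is possible at capacity, and whether rule (1) finds comparable networks from unplanned data.

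# Supplementary Material (SM)

## A: Emulating a Small-Space Map

**Lemma A.** *Fix $\ell\ge1$ and let $n$ be a large multiple of $\ell$. Let $F:\{0,1\}^n\to\{0,1\}^n$ change at most $\mu\le\sqrt n$ bits of any argument. Suppose a Turing machine with read-only random access to $v$ lists the bits in which $F(v)$ differs from $v$, in polynomial time and in space $s$. The space includes an advice string, and $n^{2/3}\le s\le n$.*

*There is $C_0$, depending only on the machine, such that whenever $n+C_0(s+n/\ell)\le d\le n^2$ there is a proper MPN with $d$ units and integer parameters of size $O(\log n)$, as follows. It has $n$ units called cells and, for each $v$, a home state $\mathsf H(v)$ whose cells hold $v$.*

*(a) From $\mathsf H(v)$, exactly one unit is unstable at each step until the next home state, which is $\mathsf H(F(v))$. This round takes polynomially many steps and flips only cells in which $v$ and $F(v)$ differ.*

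*(b) Every run from every state reaches a home state in polynomially many steps, after at most $D=O(\mu+\log n)$ cell flips.*

*Proof.* Arrange the cells in rows of length $\ell$, with addresses $a\in\{0,1\}^\nu$, where $2^\nu<2n/\ell$. Let $X_a$ be the integer whose binary digits are row $a$, and let $\bar a$ be the complement of $a$.

The other units are *registers* and *control units*. Among the registers are a $\nu$-bit address $A$ and an $\ell$-bit integer $Y$. The control units are the nodes of a flowchart.

**The flowchart.** Each node has a *guard*, a condition that must hold for the node to be entered. There are six types of node.

| Node | Effect | Guards of its successors |
|---|---|---|
| plain | none | one successor, always open |
| branch on $y$ | none | $y=0$; $y=1$ |
| assign $y:=b$ | sets register $y$ | $y=b$ |
| compare | none | for each $a$: $[A=a,\ X_a\ge Y]$ and $[A=a,\ X_a<Y]$ |
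| raise | ORs $Y$ into row $A$ | for each $a$: $[A=a,\ X_a\ge Y]$ |
| lower | ANDs $Y$ into row $\bar A$ | for each $a$: $[A=\bar a,\ X_a\le Y]$ |

An address that selects no row gets one successor, whose guard tests $A$ alone. At most one successor of a node is open at any time, and one is open once the node's effect is complete.

Every guard has the form $g\ge0$, with $g$ an integer affine function. For example, $[A=a,\ X_a\ge Y]$ is given by
$$g=X_a-Y-2^\ell\operatorname{dist}(A,a),$$
where dist is Hamming distance. All guards satisfy $|g|<\Lambda:=2^\ell(\nu+1)+1$.

Modify the machine so that it reads a row by binary search, using comparisons. Let it finish by leaving a list of $\mu'$ write requests on its tape, where $\mu'$ is the least power of two with $\mu'\ge\mu$. A request specifies $A$, $Y$, and raise or lower. Its $Y$ differs from the then-current row in the single bit to be flipped. Unused requests raise with $Y=0$.

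Store the machine's configuration in $O(s)$ registers. One machine step is a Boolean circuit with $O(s)$ gates, hence an acyclic flowchart with $O(s)$ nodes and registers. Starting from a plain *home node*, the program does the following.

1. Repeat a fixed power-of-two number of times, exceeding the running time: simulate one step, copy the current query into $A,Y$, compare, and record the answer.
2. Repeat $\mu'$ times: copy the first request into $A,Y$, raise or lower, and shift the list.
3. Assign every register its initial value, including the advice, and return to the home node.

Each loop increments a binary counter at the end of its body and exits on overflow. A plain *restart node* $i_0$, with no predecessor, leads into stage 3. There is just one compare node, one raise node $i_+$ and one lower node $i_-$. Each bit of $A$ and $Y$ is assigned at a bounded number of nodes.

Call assign, raise and lower nodes *actions*. By inserting plain nodes and merging edges through binary trees, we arrange two conditions.

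- Every node has at most two predecessors. A node with two has an open guard and plain predecessors. There is no directed cycle of length one or two.
- Each action $i$ has a single predecessor $i^\circ$, which is plain. The other neighbours of the pair $i^\circ,i$ belong to no such pair.

This uses $O(s+n/\ell)$ units besides the cells. Further plain nodes bring the total to exactly $d$. In the state $\mathsf H(v)$, the cells hold $v$, the registers have their initial values, and the home node is the only control unit that is on.

**The weights.** Let $P(i)$ be the set of predecessors of node $i$, and let $g_i$ be its guard function. With sums running over control units, put
$$z_i=2g_i+1+2\Lambda\Big(\sum_{j\in P(i)}x_j-1\Big)+4\Lambda x_i-8\Lambda\!\!\sum_{j\notin P(i)\cup\{i\}}\!\!x_j\qquad(i\ne i_0),$$
$$z_{i_0}=1-2\sum_{j\ne i_0}x_j .$$
Let $Q$ be the set of control units that are on. Since $|2g_i+1|<2\Lambda$, we have:

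- A unit $i\in Q$ is unstable exactly when $Q\not\subseteq P(i)\cup\{i\}$.
- A unit $i\notin Q$ other than $i_0$ is unstable exactly when $\emptyset\ne Q\subseteq P(i)$ and its guard is open.
- The unit $i_0$, when off, is unstable exactly when $Q=\emptyset$.

The *drive* of an action $i$ is $\mathrm{dr}(i)=4x_i-2x_{i^\circ}$. A register $y$ receives
$$z_y=3(2y-1)+\sum_{i\text{ assigns }y:=1}\mathrm{dr}(i)-\sum_{i\text{ assigns }y:=0}\mathrm{dr}(i).$$
Put $\psi=\mathrm{dr}(i_+)-\mathrm{dr}(i_-)\in[-6,6]$. Cell $k$ of row $a$ receives
$$z_{a,k}=(4\nu+7)(2v_{a,k}-1)+4\big[\nu-2\operatorname{dist}(A,a)+2Y_k-1\big]+\psi .$$
The bracket ranges from $-(\nu+1)$ to $\nu+1$ in steps of two. Hence:

- A cell holding 0 is unstable exactly when $A=a$, $Y_k=1$ and $\psi\ge4$.
- A cell holding 1 is unstable exactly when $A=\bar a$, $Y_k=0$ and $\psi\le-4$.

In particular, **in every state, all unstable cells lie in one row**. All inputs are odd, and all parameters are $O(\log n)$.

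**Runs from a single active node.** Suppose $Q=\{i\}$, with arbitrary cells and registers. Then $i$ is stable, and the only control unit that can turn on is the open successor $j$.

When $Q=\{i,j\}$, unit $i$ is unstable and $j$ is stable. No third unit can turn on: it would have both $i$ and $j$ as predecessors, so $i$ would be a plain node with two successors. Thus the next control set is $\{j\}$.

In these control sets, at most one drive is nonzero. An action's drive is $\pm2$ while its predecessor is on, which is too weak to flip anything. It is $4$ afterwards, which makes exactly the bits affected by the action unstable.

Every run therefore follows the flowchart, spending at most $\ell+2$ steps per node, and always has an unstable unit. Assignments finish before their successor turns on. Each raise or lower flips at most $\ell$ cells.

In a round started at $\mathsf H(v)$, each action changes at most one bit, and its successor's guard opens exactly when the action is complete. Exactly one unit is then unstable at every step. This proves (a).

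**Runs from an arbitrary state.** If $Q=\emptyset$, then $i_0$ is the only unstable control unit.

If $|Q|\ge2$, some member of $Q$ is unstable, because two nodes cannot be each other's predecessors. A unit $i$ can turn on only if $Q=P(i)$. This determines $i$, since its predecessors are plain. After that step, $i\in Q\subseteq P(i)\cup\{i\}$. Then $i$ is stable, and no unit can turn on until $Q=\{i\}$.

So every state has an unstable unit, and each control unit flips at most twice before $|Q|=1$.

Registers and cells have positive self-weights, so each flips at most once while its other inputs stay fixed. Before $|Q|=1$, each register therefore flips $O(d)$ times, and each bit of $A$ and $Y$ flips $O(1)$ times. The triple $(A,Y,\psi)$ changes $O(\nu+\ell)$ times, and between changes at most $\ell$ cells flip. Every run thus reaches $|Q|=1$ within $O(d^2)$ steps and $O(\log n)$ cell flips.

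From any node and any register contents, the loop counters force a complete execution of stage 3 within polynomially many steps. At most $\mu'+1$ raises or lowers occur before it. That execution ends in a home state, which proves (b). ∎

## B: The Inner Code

**Lemma B.** *Let $0<p<1/2$, $0\le q<1/2$ and $\kappa<1-h(p*q)$. There are $\delta,c_0>0$ such that the following holds for large $m$ and $k\le\kappa m$, with $\zeta=2^{-\lfloor c_0m\rfloor}$.*

*There are a linear map $E:\mathbb F_2^k\to\mathbb F_2^m$ and a set $S\subseteq\mathbb F_2^m$, of probability at least $1/2$ under independent Bernoulli$(q)$ bits, such that for all $f\in\mathbb F_2^k$ and $e\in S$:*

1. *Nearest-codeword decoding returns $f$, without ties, from every word within distance $\delta m$ of $E(f)+e$.*
2. *If $Z$ has independent Bernoulli$(p)$ bits, then with probability at least $1-\zeta$ the same holds for $E(f)+e+Z$.*

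*Moreover, $|S|\ge2^{(h(q)-o(1))m}$, and $S$ can be enumerated in time $2^{O(m)}$ and space $O(m^2)$, including advice.*

*Proof.* Choose $\vartheta>p*q$ and $\delta>0$ with $\vartheta+2\delta<1/2$ and $\kappa<1-h(\vartheta+2\delta)$.

Call a word *safe* if its weight is at most $\vartheta m$ and its distance from every $E(f)$ with $f\ne0$ exceeds $(\vartheta+2\delta)m$. Every word within $\delta m$ of a safe word decodes uniquely to $0$.

Choose $E$ uniformly at random. A fixed word violates the distance condition with probability at most $2^{k-m(1-h(\vartheta+2\delta))}$. Let $e$ have Bernoulli$(q)$ bits, so that $e+Z$ has Bernoulli$(p*q)$ bits. Since $q\le p*q<\vartheta$, Hoeffding's inequality bounds the probability that either word violates the weight condition. For small $c_0$, some $E$ therefore satisfies
$$\Pr(e\text{ unsafe})+\Pr(e+Z\text{ unsafe})\le\zeta^3 .$$

For each $e$, compute $\Pr_Z(e+Z\text{ unsafe})$ to within $\zeta^2$, by enumerating $Z$ and using $O(m)$ binary digits of $p$. Let $S$ consist of the safe words whose computed value is at most $2\zeta^2$. Their true value is at most $3\zeta^2\le\zeta$, so both properties follow by linearity.

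Markov's inequality gives $\Pr(e\notin S)\le\zeta^3+\zeta\le1/2$. A set of probability at least $1/2$ contains $2^{(h(q)-o(1))m}$ typical words. The advice consists of $E$, the integer thresholds and the digits of $p$. ∎

## C: Proof of Theorem 3.1

**Parameters.** By continuity, choose $q<1/2$ and $\kappa$ with
$$h(q)>\gamma,\qquad \alpha+\beta-\gamma<\kappa<1-h(p*q).$$
Let $C_1$ be a large absolute constant and $\epsilon>0$ a small constant. Put $\ell=\lceil1/\epsilon\rceil$ and $k=\lceil\log_2d\rceil$. Let $m$ be the least multiple of $\ell$ with $k\le\kappa m$, and take $E,S$ from Lemma B. Set
$$B=\lfloor(1-C_1\epsilon)d/m\rfloor,\quad r=\lfloor\epsilon B\rfloor,\quad K=B-2r,\quad t=\lfloor r/5\rfloor,\quad n=Bm,$$
$$n_1=\lceil\alpha d\rceil,\qquad n_2=\lceil(\beta-\gamma)d\rceil+2,\qquad n_3=\lceil\gamma d\rceil .$$
For small $\epsilon$ and large $d$, we have $n_1+n_2\le Kk$ and $n_3\le B\lfloor\log_2|S|\rfloor$. Also $m=\Theta(\log d)$ and $tm=\Theta(d)$.

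**The outer cycles.** Identify $k$-bit strings with $\mathbb F=\mathbb F_{2^k}$. Let $u\mapsto(u,\pi(u))$ be a systematic Reed–Solomon code with $K$ message symbols, $r$ parity symbols and minimum distance $r+1$. Distances between words over $\mathbb F$ count symbols.

A *message* $u\in\mathbb F^K$ consists of an $n_1$-bit label, an $n_2$-bit counter, and zeros. Let $u^+$ be obtained by advancing the counter one step in the cyclic reflected Gray code. Since $u$ and $u^+$ differ in one symbol, $\pi(u)$ and $\pi(u^+)$ differ in all $r$ symbols.

The words $(u,\pi(u),\pi(u))$ and $(u^+,\pi(u^+),\pi(u^+))$ in $\mathbb F^B$ thus differ in $2r+1$ places. Change those places one at a time, from left to right. The $2r+1$ words visited, including the first and excluding the last, form *leg $u$*. Let $\Gamma$ be the union of all legs. It contains the zero word.

For $\omega=(U,P_1,P_2)\in\mathbb F^K\times\mathbb F^r\times\mathbb F^r$, call $(U,P_1)$ and $(U,P_2)$ its two *views*. Let $\mathcal D(\omega)$ be the set of messages whose codeword is within distance $t+1$ of a view.

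**Lemma C.** *If $\omega$ is within distance $t$ of a word on leg $u$, then $\emptyset\ne\mathcal D(\omega)\subseteq\{u,u^+\}$. Consequently, any two words of $\Gamma$ within distance $t$ of $\omega$ lie on equal or consecutive legs.*

*Proof.* For a word on leg $u$, either the second view is within distance 1 of the codeword of $u$, or the first view is the codeword of $u^+$. So $\mathcal D(\omega)$ is nonempty.

Each view of the leg word takes every symbol from one of these two codewords, and they differ in $r+1$ places. The view is therefore within $(r+1)/2$ of one of them. A codeword within $t+1$ of the corresponding view of $\omega$ is within
$$(r+1)/2+2t+1<r+1$$
of that codeword, and so equals it. ∎

Distinct legs are disjoint. By Lemma C it suffices to check legs $u$ and $u^+$. Since $n_2\ge2$, we have $u^{++}\ne u$, so a common word would have message part $u^+$. The only such word on leg $u^+$ is its first, which is not on leg $u$.

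Hence $\Gamma$ consists of $2^{n_1}$ disjoint cycles of length $(2r+1)2^{n_2}$, one for each label.

**The map $F$.** Let $\chi$ be a second Gray counter, with $n_3$ bits. Split it into $B$ possibly empty pieces $\chi_j$, each of at most $\lfloor\log_2|S|\rfloor$ bits. Let $e(\chi_j)$ be the element of $S$ of rank $\chi_j$, counting from zero.

Define $\mathrm{Enc}(\omega,\chi)\in\{0,1\}^n$ to have $j$th block
$$E(\omega_j)+e(\chi_j).$$
Call a block *valid* if it has this form. By Lemma B, the representation is unique. For any $v$, let $\hat v\in\mathbb F^B$ be its blockwise nearest-codeword decoding, with ties broken in a fixed way.

Define $F(v)$ by the first applicable rule. In rules 2–4 all blocks are valid, and $v=\mathrm{Enc}(\omega,\chi)$.

1. If some block is invalid, replace the first such block, say block $j$, by $E(\hat v_j)+e(0)$.
2. If $\operatorname{dist}(\omega,\Gamma)>t$, set the first nonzero symbol of $\omega$ to zero.
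3. If $0<\operatorname{dist}(\omega,\Gamma)\le t$, change one symbol of $\omega$ toward a nearest word of $\Gamma$, breaking ties in a fixed way.
4. If $\omega\in\Gamma$, advance $\chi$. If this returns $\chi$ to zero (always so when $n_3=0$), also advance $\omega$ along its cycle.

Each rule changes at most two blocks, so we take $\mu=2m$.

Rule 4 produces $2^{n_1}$ cycles of length $(2r+1)2^{n_2+n_3}\ge2^{\beta d}$. Rule 1 preserves $\hat v$ and applies at most $B$ times. Rule 2 then applies at most $B$ times, because $0\in\Gamma$, and rule 3 at most $t$ times. Thus every $v$ reaches one of these cycles within $3B$ applications of $F$.

Suppose $\hat v$ is within distance $t$ of a word on leg $u$. Then rule 2 never applies, and rule 3 ends within distance $t$ of $\hat v$. Lemma C gives:

$$\text{the iteration from }v\text{ enters its cycle on leg }u\text{ or on a neighbouring leg.}\tag{2}$$

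**Computing $F$.** We use two standard facts about Reed–Solomon codes. Parity symbols and syndromes can be computed in one pass with $O(r)$ field elements of memory. Up to $r/2$ errors can be located and evaluated from the syndromes in polynomial time with $O(r)$ field elements, by the Berlekamp–Massey method (Massey 1969).

The symbols of $\hat v$ and the pieces of $\chi$ are recomputed on demand, by enumeration in polynomial time and polylogarithmic space. Decoding both views gives the at most two messages in $\mathcal D(\hat v)$. Each is stored as a list of $O(r)$ corrections to $\hat v$. Gray successors and predecessors are found by scanning the counter for its parity and its lowest nonzero bit.

By Lemma C, the at most four legs incident to these messages contain every word of $\Gamma$ within distance $t$ of $\hat v$. The machine compares those words with $\hat v$, symbol by symbol, and applies the appropriate rule.

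The time is polynomial, and the space is $O(rk)+\mathrm{polylog}\,d=O(\epsilon d)$. All parameters enter through the advice, so one machine serves for all of them, and the constant in the space bound is absolute. For large enough $C_1$, Lemma A therefore gives a network with exactly $d$ units and $D=O(\log d)$.

**Part 1.** By Lemma A(a), the cycles of $F$ give disjoint forced cycles that are at least as long. Let $T$ be the time bound in Lemma A(b) plus the time for $3B$ rounds. Every run is on one of these cycles after $T$ steps.

**Part 2.** Let $x$ lie in the round that starts at $\mathsf H(\mathrm{Enc}(\omega,\chi))$. Its cells agree with $\mathrm{Enc}(\omega,\chi)$ outside two blocks.

In the other blocks, the event in Lemma B(2) fails independently, with probability at most $\zeta$ each. It fails in at least $t/2$ blocks with probability at most
$$2^B\zeta^{t/2}=2^{-\Omega(d)} .$$

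Whatever the state of the registers and control units, at most $D$ more cells flip before the first home state $\mathsf H(v)$. These flips and the adversary's together exceed $\delta m$ in at most $(\rho d+D)/(\delta m)$ blocks. For small $\rho$, this is at most $t/2-2$.

Hence $\operatorname{dist}(\hat v,\omega)\le t$, simultaneously for all runs, with probability $1-2^{-\Omega(d)}$. Without random flips, Lemma B(1) gives the same bound with certainty.

By (2), the run returns to the cycle of $x$ at a point within $O(r2^{n_3})$ rounds of $x$. Rounds and $T$ have polynomial length, so after $T$ steps the run is at most $2^{\gamma d}d^C$ positions from $x$. ∎

## D: Proof of Theorem 3.2

We use the inequality of Wyner and Ziv (1973). If $X$ is a random vector in $\{0,1\}^d$ and $Z$ is independent Bernoulli$(p)$ noise, then
$$H(X+Z)\ge d\,h\big(p*h^{-1}(H(X)/d)\big).$$

On each cycle, choose windows of $W$ consecutive states. If $L\ge3\Delta$, take $\lfloor L/(3\Delta)\rfloor$ windows separated by at least $2\Delta$ other states. Otherwise take one window. This gives $N\ge ML/(6W)$ windows, whose $\Delta$-neighbourhoods along the cycles are disjoint.

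Let $U$ be a uniform window and $X$ a uniform state in it. The procedure determines $U$ from $X+Z$ with error probability at most $\varepsilon$. Fano's inequality and the bound above, applied within each window, give
$$(1-\varepsilon)\log_2N-1\le I(U;X+Z)\le d-d\,h\big(p*h^{-1}(\log_2W/d)\big).$$
This is the stated inequality. The final assertion follows on dividing by $d$ and using the continuity of $C_p$. ∎

## E: Proof of Theorem 3.3

Call the flip of a stable unit a *fault*. Since the network is proper, each transition is a fault with conditional probability at most $\varphi=d\,e^{-2/\tau}$. For large $d$, we have $T\varphi\le e^{-1/\tau}$.

Let $\Gamma_0\subseteq\Gamma$ be the initial outer cycle. Let $\Phi(v)$ be the minimum, over $\omega\in\Gamma_0$, of the number of blocks $j$ that are not valid blocks with symbol $\omega_j$. Then $\operatorname{dist}(\hat v,\Gamma_0)\le\Phi(v)$, and $\Phi\le2$ on the network's cycle.

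If $\Phi(v)\le t$, then $\Phi(F(v))\le\Phi(v)$. Indeed, rule 1 changes only an invalid block. If all blocks are valid, Lemma C shows that the nearest words of $\Gamma$ lie in $\Gamma_0$. So rule 3 decreases $\Phi$, and rule 4 keeps it at zero.

As long as $\Phi$ stays at most $t$, it therefore grows by at most $D+3$ from one fault to the next. The fault contributes 1, reaching a home state contributes $D$, and an unfinished round contributes 2.

A *burst* is a maximal chain of faults separated by fewer than $T$ fault-free transitions. Put
$$J=\lfloor t/(D+3)\rfloor-1=\Omega(d/\log^2d).$$
A burst of at most $J$ faults keeps $\Phi\le t$. By (2), the next $T$ transitions then restore the original cycle.

The probability that a longer burst begins within $4^d$ transitions is at most
$$4^d(T\varphi)^J\le4^de^{-J/\tau}\le2^{-d},$$
provided $c'$ is small. The probability of a fault in the $T$ transitions preceding time $N$ is at most $e^{-1/\tau}$. Outside these two events, the network is on its original cycle at time $N$. Their total probability is below $1/d$. ∎

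## F: Proof of Theorem 3.4

Suppose that at some state $x$, a unit $j$ maximizing the learner's $\sigma_jz_j$ is stable in $\theta^*$. Append to the list the transition from $x$ that flips a unit $i$ maximizing $\langle\theta^*,\phi_i(x)\rangle$. Give it holding time $1/\sum_k\lambda_k$, computed from the learner's current rates.

Rule (1) then adds $\eta G$ to $\theta$, where
$$G=\phi_i-\sum_kP_k\phi_k,\qquad P_k=\frac{\lambda_k}{\sum_l\lambda_l}.$$
We need three estimates.

- Since $\theta^*$ is proper and $P_j\ge1/d$, we have $\langle G,\theta^*\rangle\ge2P_j\ge2/d$.
- Since $\ln\sum_k\lambda_k-\sum_kP_k\ln\lambda_k$ is the entropy of $P$, we have $\langle G,\theta\rangle\le\ln d$.
- The $\phi_k$ have disjoint supports and squared norms at most $d+1$, so $\|G\|^2\le2(d+1)$.

After $N$ updates, it follows that
$$\langle\theta,\theta^*\rangle\ge\frac{2\eta N}{d},\qquad\|\theta\|^2\le N\big(2\eta\ln d+2\eta^2(d+1)\big)\le4\eta dN .$$
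Cauchy–Schwarz gives $N\le d^3\|\theta^*\|^2/\eta$. So the process stops. When it does, every unit that the learner can flip at zero temperature is unstable in $\theta^*$. ∎

## G: Proof of Corollary 3.5

**Part 1.** Apply Lemma B with crossover probability $1/4$ and $q=0$, so that $0\in S$, and use only $e=0$. Repeat each code bit $R$ times, where $R$ is the least odd integer with $R\ge\xi^{-2}$. Decode a block by taking majorities and then the nearest codeword.

By Hoeffding's inequality, the majorities err independently with probability at most $e^{-2}<1/4$. The event that the sent codeword is not uniquely nearest is increasing in the error set. Each block therefore fails with probability at most $\zeta=d^{-\Omega(1)}$.

Repeat SM C with these longer blocks, a fixed small $\epsilon$, $n_3=0$ and $n_1=n_2=\lfloor Kk/2\rfloor$. The block length is now $m=\Theta(\xi^{-2}\log d)=O(d^{2/5}\log d)$, so $Kk=\Theta(\xi^2d)$. The hypotheses of Lemma A still hold.

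The $D=O(m)$ extra cell flips spoil at most $D=o(t)$ blocks, because $t=\Theta(d/m)$. The failure probability is at most $2^B\zeta^{t/2}=o(1)$.

**Part 2.** In $\pm1$ coordinates, write the synchronous update as $\mathbf s\mapsto\operatorname{sgn}(\mathbf J\mathbf s+\mathbf b)$, where every input has absolute value at least 1. The formula for $z_{a,k}$ shows that $\mathbf b$ vanishes on cells. Put $\Lambda_i=\max_{\mathbf s}|(\mathbf J\mathbf s+\mathbf b)_i|$, which is $O(\log d)$ on cells.

Take two layers $U,V$ of $d$ neurons, and three groups $G,G_0,G_1$ of $\lceil d^{0.9}\rceil$ neurons. A bar denotes a group's mean. Each neuron of $G$ sums the other neurons of $G$. Each neuron of $G_0$ sums $G_1$, and vice versa. The layers update by
$$V_i\leftarrow\operatorname{sgn}\big(U_i+\bar G_0-\bar G\big),$$
$$U_i\leftarrow\operatorname{sgn}\big((\mathbf JV)_i+\mathbf b_i\bar G+\Lambda_i(\bar G_1-\bar G)\big).$$
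There are no self-loops or biases.

On the stored cycles, $G=+1$, while $G_0=-G_1$ alternates between $+1$ and $-1$. When $G_0=+1$, layer $V$ copies $U$, and $U$ is set to $-1$. When $G_1=+1$, layer $U$ receives the update of $V$, and $V$ is set to $-1$. Two steps thus simulate one step of the original network.

After the noise, with probability $1-o(1)$, each group mean is within $d^{-0.4}$ of $(1-2p)$ times its correct value. The groups are then exact after one step.

During that step, the group terms entering the cells of the layer being loaded are $o(1)$. Those cells receive either the noisy cell contents or their exact synchronous update. The latter differs in at most $\ell$ cells, since all unstable cells lie in one row. The other layer is ignored and overwritten at the next step.

From then on the simulation is exact. The recall argument of SM C allows arbitrary registers and control units, and absorbs $\ell$ additional cell flips, so it applies here. ∎
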